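\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\pre}{\mathsf{Pre}}
\newcommand{\post}{\mathsf{Post}}
\newcommand{\pick}{\mathsf{Pick}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Buchi}{\textup{B\"uchi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{remark}[theorem]{Remark}

\title{Superlinear Lower Bounds for Symbolic Computation on Graphs:\\
\Large The Complexity of the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symbolic algorithm works on sets of vertices and sees the edges of a graph only through the predecessors and successors of such sets. Chatterjee, Dvo\v{r}\'ak, Henzinger, and Loitzenbauer proved that computing the diameter $D$ of a graph with $n$ vertices takes $\Omega(n)$ symbolic operations, and asked for better bounds. We give what is, to our knowledge, the first superlinear lower bound in this model. On strongly connected graphs of diameter at most $D$, a $(1+\eps)$-approximation of the diameter requires $\Omega(n\min\{D,1/\eps,\sqrt n\})$ symbolic operations in total, for every $0\le\eps<1$ and regardless of the number of stored sets. In particular, the naive $O(nD)$ exact algorithm is optimal for $D\le\sqrt n$.

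We also give an upper bound of $O(n\min\{D,1/\eps,\sqrt{n\log n}\})$. Thus the complexity is determined up to a constant factor when $D\le\sqrt n$ or $\eps\ge 1/\sqrt n$, and up to a factor $O(\sqrt{\log n})$ in all cases. For undirected graphs we compute the exact diameter with an optimal $O(n)$ operations. Finally, we close the gap for liveness objectives with target set $T$ by a lower bound of $\Omega(\min\{n,|T|\cdot D\})$.
\end{abstract}

\section{Introduction}

The state graphs that arise in verification are usually too large to be listed. Model checkers therefore manipulate implicit descriptions of sets of states, such as binary decision diagrams. The symbolic model abstracts from the data structure and counts the operations performed on these sets. In this paper we determine, up to a factor of at most $O(\sqrt{\log n})$, how many such operations are needed to compute or approximate the diameter.

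\smallskip\noindent\emph{Symbolic algorithms.}
We use the model of Chatterjee, Dvo\v{r}\'ak, Henzinger, and Loitzenbauer~\cite{CDHL18}, which has two types of \emph{symbolic operations} on sets of vertices.
\begin{enumerate}
\item The \emph{one-step operations} $\pre$ and $\post$ return the predecessors and the successors of a set.
\item The \emph{basic set operations} combine two sets, compare two sets, or pick an element of a set.
\end{enumerate}
All other computation is free. The upper bounds of~\cite{CDHL18} count both types of operations, while their lower bounds hold already for one-step operations. One-step operations alone admit no superlinear lower bound, because $n$ applications of $\post$ to singletons determine the graph. However, the resulting sets still have to be processed by set operations. We therefore count both types, and our main lower bound is a trade-off between them.

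\smallskip\noindent\emph{Problems.}
The \emph{diameter} $D$ of a directed graph is its largest finite distance. It bounds the length of every breadth-first search. A \emph{$c$-approximation} is a number between $D/c$ and $D$. In the \emph{liveness} problem $\Buchi(T)$ we are given a start vertex and a set $T$ of targets, and we ask whether some infinite path from the start vertex visits $T$ infinitely often.

\smallskip\noindent\emph{Previous results.}
The main results of~\cite{CDHL18} are lower bounds of $\Omega(n)$. For strongly connected components, safety, liveness, and co-liveness they are optimal as functions of $n$, by the algorithm of Gentilini et al.~\cite{GPP08}; see Larsen et al.~\cite{LSS23} for an algorithm that stores few sets. For the diameter a polynomial gap remained. The lower bound is $\Omega(n)$ for factors below $3/2$, even on undirected graphs. The upper bounds are $O(nD)$ for the exact value, by a search from every vertex, and $\widetilde O(n\sqrt D)$ for any constant factor $1+\eps$.\footnote{The analysis of the latter algorithm needs strong connectivity: it uses that a vertex close to the start of a longest shortest path can reach the end of that path.} On strongly connected graphs a $2$-approximation takes $O(D)$ operations.

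Three questions are raised in~\cite[Section~5.2]{CDHL18}: whether factors in $[3/2,2)$ can be achieved with $o(n)$ operations, whether $1+\eps$ can be achieved with $O(n)$ operations, and whether there are better lower bounds. The same paper leaves a gap between $\Omega(|T|+D)$ and $O(|T|\cdot D)$ for liveness. We are not aware of later progress on these questions.

\smallskip\noindent\emph{Our contributions.}
Our main result is the following theorem. The case $\eps=0$, with $1/\eps=\infty$, is exact computation.

\begin{theorem}\label{thm:main}
Let $D\ge2$ and $0\le\eps<1$, and consider directed graphs with $n$ vertices and diameter at most $D$.
\begin{enumerate}
\item[(a)] Every deterministic or bounded-error symbolic algorithm for a $(1+\eps)$-approximation of the diameter needs
\[\Omega\big(n\cdot\min\{D,\,1/\eps,\,\sqrt n\}\big)\]
symbolic operations, even on strongly connected graphs and with any number of stored sets.
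\item[(b)] A $(1+\eps)$-approximation can be computed with
\[O\big(n\cdot\min\{D,\,1/\eps,\,\sqrt{n\log n}\}\big)\]
symbolic operations. The algorithm is deterministic if $\eps=0$ or the graph is strongly connected, and has bounded error otherwise.
\end{enumerate}
\end{theorem}

Table~\ref{tab:results} compares our bounds with the earlier ones.
\begin{enumerate}
\item The naive exact algorithm is optimal for $D\le\sqrt n$, and it is not optimal once $D=\omega(\sqrt{n\log n})$. As a function of $n$ alone, the exact diameter has complexity between $\Omega(n^{3/2})$ and $O(n^{3/2}\sqrt{\log n})$.
\item Every constant factor in $(1,2)$ has complexity $\Theta(n)$. Together with the first item, this answers the three questions above.
\item The superlinear bound needs directed edges. In undirected graphs the exact diameter has complexity $\Theta(n)$ (Theorem~\ref{thm:undirected}).
\item The known algorithms for liveness are optimal in terms of $n$, $|T|$, and $D$ (Theorem~\ref{thm:buchi}).
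\end{enumerate}

\begin{table}[t]
\centering\small
\caption{Numbers of symbolic operations on graphs of diameter at most $D$.}\label{tab:results}
\medskip
\begin{tabular}{lll}
\toprule
problem & \cite{CDHL18} & this paper\\
\midrule
exact diameter, directed & $\Omega(n)$ & $\Omega(n\min\{D,\sqrt n\})$\\
 & $O(nD)$ & $O(n\min\{D,\sqrt{n\log n}\})$\\
\midrule
$(1+\eps)$-approximation, & $\Omega(n)$ for $\eps<1/2$ & $\Theta(n/\eps)$\\
$\max\{1/D,1/\sqrt n\}\le\eps<1$ & $\widetilde O(n\sqrt D)$ for constant $\eps$ & \\
\midrule
exact diameter, undirected & $\Omega(n)$, $O(nD)$ & $\Theta(n)$\\
\midrule
$\Buchi(T)$ & $\Omega(|T|+D)$, $O(\min\{n,|T|D\})$ & $\Theta(\min\{n,|T|D\})$\\
\bottomrule
\end{tabular}
\end{table}

\smallskip\noindent\emph{Key technical contribution.}
As in~\cite{CDHL18}, we turn a symbolic algorithm into a protocol for Set Disjointness. In their protocols a player knows every set that the algorithm computes. This makes set operations free, so the method cannot exceed $n$. In our protocol each set is split between the players along a cut of the graph. We build a graph with $\Theta(D)$ cuts, each separating the two inputs, such that \emph{every one-step operation is expensive to simulate for at most one of the cuts}. Choosing the cut at random gains a factor $\Theta(D)$.

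Several ingredients have precedents. The encoding of Set Disjointness in the diameter goes back to Frischknecht et al.~\cite{FHW12}. Kuhn and Schneider~\cite{KS20} stretch it by long paths to obtain a lower bound for hybrid networks. Summing communication over many cuts is a standard method for networks~\cite{Tiw87,CRR14}. Dense edges that mask the effect of other edges appear in the reduction for strongly connected components in~\cite{CDHL18}, and Czumaj and Davies~\cite{CD19} point out that backward edges obstruct pipelining in beeping networks. The sources of our algorithmic ideas are given in Section~\ref{sec:upper}.

\section{Preliminaries}

\noindent\textbf{Symbolic Computation.}
Let $G=(V,E)$ be a directed graph with $n$ vertices; loops are allowed. A symbolic algorithm is a RAM program with additional registers for subsets of $V$. At the start these hold $V$ and any sets that belong to the input. They are accessed only by the following operations.
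\begin{enumerate}
\item The one-step operations
\[\pre(S)=\{u\mid \exists v\in S:(u,v)\in E\},\qquad \post(S)=\{v\mid \exists u\in S:(u,v)\in E\}.\]
\item The basic set operations $\cup$, $\cap$, $\setminus$, the tests $\subseteq$ and $=$, and $\pick(S)$. The last one returns, as a singleton, the first vertex of a nonempty set $S$ in a fixed order of $V$.
\end{enumerate}
We call tests and $\pick$ operations \emph{inspections}. Cardinality operations are treated in Remark~\ref{rem:robust}; our algorithms do not need them. A bounded-error algorithm is correct with probability at least $2/3$ on every input, and its cost is the largest expected cost over all inputs.

We write $[m]=\{1,\dots,m\}$, $d(u,v)$ for the distance from $u$ to $v$, and $N_r(u)=\{v\mid d(u,v)\le r\}$ for the \emph{ball} of radius $r$. The \emph{forward level} $r$ of $u$ is $\{v\mid d(u,v)=r\}$, and its \emph{backward level} $r$ is $\{v\mid d(v,u)=r\}$. A breadth-first search produces the levels up to $r$ with $O(r+1)$ operations. The largest finite distance from $u$ is $\ecc(u)$, so $D=\max_u\ecc(u)$. We assume $D\ge1$ throughout.

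\smallskip\noindent\textbf{Communication Complexity of Set Disjointness.}
Alice holds $x\in\{0,1\}^k$ and Bob holds $y\in\{0,1\}^k$. They must decide whether $x$ and $y$ are \emph{disjoint}, that is, whether no index $i$ has $x_i=y_i=1$.

\begin{theorem}[\cite{KS92,Raz92}]\label{thm:disj}
Every public-coin protocol for Set Disjointness with error at most $1/3$ communicates $\Omega(k)$ bits in expectation on some input.
\end{theorem}

The theorem is usually stated for worst-case communication and any constant error below $1/2$. The form above follows by stopping a protocol at ten times its expected cost.

\section{Lower Bounds}

We first prove the superlinear bound, then extend it to all factors below $2$, and finally treat liveness. Proofs omitted here are in Section~\ref{sec:lbproofs}.

\subsection{A Superlinear Lower Bound for the Diameter}

The graph of the reduction is divided into layers. The first layer encodes $x$ and the last layer encodes $y$. They are joined by parallel paths, which we call tracks.

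\begin{reduction}\label{red:diam}
Let $1\le\ell\le s$ and $n\ge(5\ell+3)s$. Let $(x,y)$ be an instance of Set Disjointness whose $k=\ell s^2$ bits are indexed by $(g,p,q)\in[\ell]\times[s]\times[s]$. Let $\Pi=[3]\times[s]$ be the set of \emph{tracks}, and define
\begin{align*}
X_{g,p}&=\{(1,p)\}\ \cup\ \{(2,q)\mid x_{g,p,q}=0\}\ \cup\ \{(3,g)\},\\
Y_{g,q}&=\{(1,p)\mid y_{g,p,q}=0\}\ \cup\ \{(2,q)\}\ \cup\ \{(3,g')\mid g'\in[\ell]\setminus\{g\}\}.
\end{align*}
\begin{enumerate}
\item[(1)] The vertices form layers $V_0,\dots,V_{\ell+2}$ and are ordered layer by layer. Layer $V_0$ contains the vertices $a_{g,p}$, and $V_{\ell+2}$ consists of the vertices $b_{g,q}$, for $g\in[\ell]$ and $p,q\in[s]$. For $1\le i\le\ell+1$ we have $V_i=\{c_{i,\pi}\mid\pi\in\Pi\}$.
\item[(2)] The \emph{forward edges} are $(a_{g,p},c_{1,\pi})$ for $\pi\in X_{g,p}$, $(c_{i,\pi},c_{i+1,\pi})$ for $i\in[\ell]$ and $\pi\in\Pi$, and $(c_{\ell+1,\pi},b_{g,q})$ for $\pi\in Y_{g,q}$.
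\item[(3)] To obtain exactly $n$ vertices, we add to $V_0$ another $n-(5\ell+3)s$ copies of $a_{1,1}$ with the same forward edges.
\item[(4)] For all $i'\le i$ there is a \emph{return edge} from every vertex of $V_i$ to every vertex of $V_{i'}$. This includes all edges and loops inside a layer.
\end{enumerate}
\end{reduction}

\begin{theorem}\label{thm:tradeoff}
Let $\ell$ be an integer with $1\le\ell\le\sqrt n/3$. Every bounded-error symbolic algorithm that distinguishes diameter $\ell+2$ from diameter $\ell+3$ on strongly connected graphs with $n$ vertices needs $\Omega(n\ell)$ one-step operations or $\Omega(n^2/\ell)$ inspections. In particular, it needs $\Omega(n\ell)$ symbolic operations.
\end{theorem}

The proof uses two lemmas. The first says that the reduction is correct, and the second provides the protocol.

\begin{lemma}\label{lem:correct}
The graph of Reduction~\ref{red:diam} is strongly connected. Its diameter is $\ell+2$ if $x$ and $y$ are disjoint, and $\ell+3$ otherwise.
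\end{lemma}

\begin{lemma}\label{lem:sim}
Suppose that on every graph of Reduction~\ref{red:diam} an algorithm uses, in expectation, at most $P$ one-step operations and at most $Q$ inspections. Then Alice and Bob can simulate it by a public-coin protocol with expected communication at most $2Q+2P+3sP/\ell$.
\end{lemma}

\begin{proof}
The public coins provide the random bits of the algorithm and, independently, a uniform $j\in[\ell]$. Alice owns $A=V_0\cup\dots\cup V_j$ and Bob owns $B=V\setminus A$. Alice knows all edges inside $A$, and Bob knows all edges inside $B$. The edges across the cut do not depend on the input. They consist of all edges from $B$ to $A$ and the $3s$ forward edges from $V_j$ to $V_{j+1}$.

The players maintain the following invariant. Both know the state of the RAM program. For every stored set $S$, Alice knows $S\cap A$ and Bob knows $S\cap B$.

\smallskip\noindent\emph{Basic set operations.}
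The operations $\cup$, $\cap$, $\setminus$ need no communication. For a test, each player announces the outcome on their own side. For $\pick(S)$, Alice announces whether $S\cap A$ is empty, which determines who owns the first vertex of $S$. Thus an inspection costs at most two bits.

\smallskip\noindent\emph{The operation $\post(S)$.}
Each player computes the contribution of the edges inside their own side. Bob announces whether $S\cap B$ is empty, and Alice announces whether $S\cap V_j$ is empty. The edges from $B$ to $A$ contribute all of $A$ if $S\cap B\ne\emptyset$, and nothing otherwise.

The forward edges across the cut contribute a subset of $V_{j+1}$ that is determined by $S\cap V_j$. If $S\cap V_j=\emptyset$, this subset is empty. If $S\cap B\neq\emptyset$, it is irrelevant, because the return edges inside $B$ already contribute all of $V_{j+1}$. In the remaining case Alice sends $S\cap V_j$, using $3s$ bits. This case occurs only if $V_j$ is the \emph{last} layer that meets $S$.

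\smallskip\noindent\emph{The operation $\pre(S)$.}
Again each player handles the edges inside their own side. Alice announces whether $S\cap A$ is empty, and Bob announces whether $S\cap V_{j+1}$ is empty. The edges from $B$ to $A$ contribute all of $B$ if $S\cap A\ne\emptyset$, and nothing otherwise.

The forward edges across the cut contribute a subset of $V_j$ that is determined by $S\cap V_{j+1}$. If $S\cap V_{j+1}=\emptyset$, it is empty. If $S\cap A\ne\emptyset$, it is irrelevant, because every vertex of $V_j$ has a return edge into $S\cap A$. In the remaining case Bob sends $S\cap V_{j+1}$, using $3s$ bits. This case occurs only if $V_{j+1}$ is the \emph{first} layer that meets $S$.

\smallskip
Now fix $x$, $y$, and the random bits of the algorithm. The simulated execution does not depend on $j$. Each of its one-step operations causes a message of $3s$ bits for at most one of the $\ell$ values of $j$, so its average cost is at most $2+3s/\ell$. Taking the expectation over the random bits proves the lemma.
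\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $s=\lfloor n/(8\ell)\rfloor$. Then $s\ge\ell$, $s\ge n/(16\ell)$, and $(5\ell+3)s\le n$. By Lemmas~\ref{lem:correct} and~\ref{lem:sim} and Theorem~\ref{thm:disj},
\[2Q+\frac{5sP}{\ell}\ \ge\ 2Q+2P+\frac{3sP}{\ell}\ =\ \Omega(\ell s^2).\]
Hence $P=\Omega(\ell^2s)=\Omega(n\ell)$ or $Q=\Omega(\ell s^2)=\Omega(n^2/\ell)$. The last claim follows from $n^2/\ell\ge n\ell$.
\end{proof}

\begin{remark}\label{rem:robust}
The proof charges nothing for unions, intersections, and differences. It also allows the algorithm to create any explicitly specified vertex set for free. If inspections may also return the cardinality of a set or the name of a picked vertex, then each costs $O(\log n)$ bits in the simulation. The bound on inspections becomes $\Omega(n^2/(\ell\log n))$, and Theorem~\ref{thm:main}(a) holds with $\sqrt{n/\log n}$ in place of $\sqrt n$.
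\end{remark}

\subsection{Lower Bounds for Approximate Diameter}

Theorem~\ref{thm:tradeoff} handles small $\eps$. For the remaining factors below $2$ we hide the instance in a perfect matching of a complete graph.

\begin{proposition}\label{prop:onetwo}
Every bounded-error symbolic algorithm that distinguishes diameter $1$ from diameter $2$ on connected undirected graphs with $n\ge3$ vertices needs $\Omega(n)$ one-step operations.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $m=\min\{D,1/\eps,\sqrt n\}$. Since $\eps<1$, a $(1+\eps)$-approximation distinguishes diameter $1$ from diameter $2$. So Proposition~\ref{prop:onetwo} settles the case $m<6$.

For $m\ge6$ let $\ell=\lfloor m/3\rfloor$. Then $\ell\le\sqrt n/3$ and $\ell+3\le m\le D$. Moreover $\eps(\ell+2)<1$, which means that $(\ell+3)/(1+\eps)>\ell+2$. The algorithm therefore distinguishes the two diameters of Theorem~\ref{thm:tradeoff}, and it needs $\Omega(n\ell)=\Omega(nm)$ operations.
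\end{proof}

\subsection{A Tight Lower Bound for Liveness}

We adapt the reduction of~\cite{CDHL18} for strongly connected components by adding one target to each of its blocks. A target lies on a cycle only if all input-dependent edges of its block are present, so liveness computes an OR of ANDs.

\begin{reduction}\label{red:buchi}
Let $z\in\{0,1\}^{t\times r}$. For each $i\in[t]$ there is a block $B_i=\{\tau_i,v_{i,0},\dots,v_{i,r}\}$.
(1)~For $i<i'$ all edges from $B_i$ to $B_{i'}$ are present.
(2)~Block $B_i$ contains the edges $(v_{i,j},v_{i,j'})$ for all $j\le j'$, and the edges $(v_{i,0},\tau_i)$ and $(\tau_i,v_{i,r})$.
(3)~For $j\in[r]$ the edge $(v_{i,j},v_{i,j-1})$ is present iff $z_{i,j}=1$.
The start vertex is $v_{1,0}$, and $T=\{\tau_1,\dots,\tau_t\}$.
\end{reduction}

\begin{theorem}\label{thm:buchi}
Let $n\ge3$, $D\ge2$, and $t\ge1$. Every bounded-error symbolic algorithm for $\Buchi(T)$ on graphs with $n$ vertices, diameter at most $D$, and $|T|\le t$ needs $\Omega(\min\{n,tD\})$ one-step operations.
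\end{theorem}

This matches the upper bound in~\cite[Section~4.2]{CDHL18}.

\section{Upper Bounds}\label{sec:upper}

We state the upper bounds and outline the algorithms. The proofs are in Sections~\ref{sec:exact}--\ref{sec:undirected}.

\subsection{Upper Bounds for Exact Diameter}

\begin{theorem}\label{thm:exact}
The diameter of a directed graph can be computed
\begin{enumerate}
\item[(a)] deterministically with $O(n^{3/2}\sqrt{\log n})$ symbolic operations;
\item[(b)] with error probability at most $1/n$, using $O(n^{3/2}\log n)$ symbolic operations in expectation and storing $O(\log n)$ sets.
\end{enumerate}
\end{theorem}

\noindent\emph{Technical overview.}
Both algorithms stop the search from each vertex at a depth of roughly $\sqrt n$ and route longer paths through a small set of hubs. This idea is due to Ullman and Yannakakis~\cite{UY91}, and part~(b) is a symbolic implementation of their sampling scheme. For part~(a) we choose the hubs greedily, as King~\cite{Kin99} does for explicit graphs. Here we cannot afford to list the paths that have to be hit. Instead we find a small level in each search and hit one shortest path to each of its vertices. Arithmetic on the binary digits of the distances yields all vertices on such paths with $O(\log n)$ operations. The algorithm of part~(a) stores polynomially many sets.

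\subsection{Upper Bounds for Approximate Diameter}

\begin{theorem}\label{thm:approx}
For $0<\eps\le1$, a $(1+\eps)$-approximation of the diameter can be computed with $O(n/\eps)$ symbolic operations and $O(1)$ sets. The algorithm is deterministic on strongly connected graphs and has bounded error on arbitrary directed graphs.
\end{theorem}

\noindent\emph{Technical overview.}
It suffices to run $O(n/(\eps D))$ searches from suitable vertices. In a strongly connected graph we take them from the levels of a single backward search, as in the classical construction of distance-dominating sets~\cite{MM75}. In general we sample them, as Bals et al.~\cite{BBD26} do for explicit graphs. We adapt the sampling rate during the run, so $D$ need not be known.

\smallskip
Theorem~\ref{thm:main}(b) follows by interleaving the naive algorithm with those of Theorem~\ref{thm:exact}(a) and, for $\eps>0$, Theorem~\ref{thm:approx}, and returning the first answer.

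\subsection{Upper Bound for Undirected Graphs}

\begin{theorem}\label{thm:undirected}
The diameter of an undirected graph can be computed deterministically with $O(n)$ symbolic operations, storing $O(\log n)$ sets.
\end{theorem}

\noindent\emph{Technical overview.}
We start a search from each vertex of a depth-first walk and let all searches advance together. This pipelining comes from distributed computing~\cite{HW12,PRT12}, where M\'etivier et al.~\cite{MRZ16} showed that the searches need not carry identifiers. The new difficulty is that every vertex needs a counter, and updating all counters in every round would cost $\Theta(n\log n)$ set operations. We batch the updates to obtain $O(n)$.

\section{Discussion}

\noindent\emph{Remaining gaps.}
The bounds of Theorem~\ref{thm:main} match unless both $D$ and $1/\eps$ exceed $\sqrt n$. In that range we do not know whether the factor of up to $\sqrt{\log n}$ is necessary. We also do not know whether $O(n/\eps)$ operations suffice deterministically on graphs that are not strongly connected.

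Our bounds are worst-case bounds over graphs of diameter \emph{at most} $D$. In particular, the lower bound for factors in $[3/2,2)$ uses diameters $1$ and $2$, and it says nothing about estimates with an additional additive error. Such estimates can be easier: Roditty and Vassilevska Williams~\cite{RV13} obtain an estimate of at least $\lfloor 2D/3\rfloor$ from $\widetilde O(\sqrt n)$ searches.

\smallskip\noindent\emph{Scope of the model.}
Theorem~\ref{thm:tradeoff} concerns operations on sets of vertices. Some later algorithms also manipulate sets of edges and apply one-step operations to the modified graph~\cite{CDHS21}. Such an algorithm can delete the return edges of Reduction~\ref{red:diam}, so our proof does not extend to that richer model.

\section{Detailed Proofs}

\subsection{Proofs of the Lower Bounds}\label{sec:lbproofs}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
Let $u\in V_i$ and $v\in V_j$. If $j\le i$, then $d(u,v)\le1$. Let $i<j$. No edge advances by more than one layer, so $d(u,v)\ge j-i$.

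For an upper bound let $h=\max\{i,1\}$, so that $i\le h\le j$ and $1\le h\le\ell+1$. All sets $X_{g,p}$ and $Y_{g,q}$ are nonempty. Hence $u$ reaches some vertex of $V_h$ by $h-i$ forward edges, and some vertex of $V_h$ reaches $v$ by $j-h$ forward edges. An edge inside $V_h$ joins the two paths, so $d(u,v)\le j-i+1$.

Thus the graph is strongly connected and its diameter is $\ell+2$ or $\ell+3$. The value $\ell+3$ occurs iff some pair $(a_{g,p},b_{g',q})$ is not joined by a path of forward edges. Such a path stays on one track, so this happens iff $X_{g,p}\cap Y_{g',q}=\emptyset$. If $g\ne g'$, both sets contain $(3,g)$. If $g=g'$, the only possible common tracks are $(1,p)$ and $(2,q)$. The first is common iff $y_{g,p,q}=0$, and the second iff $x_{g,p,q}=0$. Hence the diameter is $\ell+3$ iff $x_{g,p,q}=y_{g,p,q}=1$ for some index.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onetwo}]
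Fix $k=\lfloor n/2\rfloor$ disjoint edges $\{u_i,v_i\}$ of the complete graph, and delete the $i$-th one iff $x_i=y_i=1$. The diameter is $1$ if $x$ and $y$ are disjoint, and $2$ otherwise.

Both players keep all sets in full, so set operations are free. Consider $\post(S)=\pre(S)$ for $S\ne\emptyset$. If $S\not\subseteq\{u_i,v_i\}$, then $u_i$ and $v_i$ belong to $\post(S)$ whether or not the $i$-th edge is present. So the result depends on at most one of the $k$ edges, and two bits of communication determine it. Theorem~\ref{thm:disj} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buchi}]
Consider Reduction~\ref{red:buchi}. A path between two vertices of a block stays in that block, and finite distances between different blocks equal $1$. So the diameter is at most $r+1$. All targets are reachable from the start vertex, and $\tau_i$ lies on a cycle iff row $i$ of $z$ consists of ones. Hence the objective is satisfiable iff $z$ has such a row.

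\smallskip\noindent\emph{A one-step operation depends on at most one entry of $z$.}
Let $S\neq\emptyset$. For $\post(S)$, let $B_i$ be the first block that meets $S$. All later blocks are contained in $\post(S)$, and no earlier block meets it. If $S\cap B_i=\{\tau_i\}$, no entry matters. Otherwise let $j$ be minimal with $v_{i,j}\in S$. Then $v_{i,j},\dots,v_{i,r}\in\post(S)$, and only $z_{i,j}$ can matter.

For $\pre(S)$, let $B_i$ be the last block that meets $S$. All earlier blocks are contained in $\pre(S)$, and no later block meets it. Again no entry matters if $S\cap B_i=\{\tau_i\}$. Otherwise let $j$ be maximal with $v_{i,j}\in S$. Then $v_{i,0},\dots,v_{i,j}\in\pre(S)$, and only $z_{i,j+1}$ can matter.

The algorithm therefore yields a randomized decision tree that detects an all-ones row and makes at most one query per one-step operation.

\smallskip\noindent\emph{The decision tree needs $\Omega(tr)$ queries.}
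Let every row of $z$ contain exactly one zero, at independent uniform positions, and fix a row $i$. Changing its zero to a one changes the correct answer. With the same random bits, the runs on the two inputs give different answers with probability at least $1/3$. So the zero is queried with probability at least $1/3$.

Now fix the random bits and the other rows. Until the zero of row $i$ is found, the entries of this row are queried in a fixed order. So the zero is among the first $\lfloor r/6\rfloor$ distinct entries queried in the row with probability at most $1/6$. Hence, with probability at least $1/3-1/6$, row $i$ receives more than $r/6$ queries. Summing over the rows gives at least $tr/36$ queries in expectation.

Finally, apply the reduction with $r=\min\{D-1,n-2\}$ and with $t'=\min\{t,\lfloor n/(r+2)\rfloor\}$ blocks, and pad the graph with vertices that have only a loop. Then $t'r\ge\min\{tr,n/6\}=\Omega(\min\{n,tD\})$.
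\end{proof}

\subsection{Exact Diameter of Directed Graphs}\label{sec:exact}

\noindent\emph{Sliced functions.}
We store a function $f\colon V\to\mathbb Z$ with $b$-bit values as $b$ sets, called \emph{slices}. The $i$-th slice contains the vertices $v$ for which bit $i$ of $f(v)$ is one; negative values use two's complement. Set operations evaluate a Boolean gate at all vertices simultaneously. Hence pointwise sums, differences, and maxima, as well as the sets $\{v\mid f(v)\le g(v)\}$ and $\{v\mid f(v)=g(v)\}$, cost $O(b)$ operations.

Given $\{v\}$, we read $f(v)$ with $b$ tests. For $f\ge0$ we can also find a vertex of maximum value with $O(b)$ operations. Start with the candidate set $V$, go through the slices from the most significant one, and intersect the candidates with the slice whenever the result is nonempty.

Both algorithms first enumerate the vertices by $\pick$, number them, and store the numbering in slices. This takes $O(n\log n)$ operations. Afterwards $O(\log n)$ operations convert a singleton to its number and back.

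\smallskip\noindent\emph{From balls to the diameter.}
Both algorithms end with the following \emph{scan}, which starts with a value $\Delta\le D$. For each vertex $u$ in turn, construct $W=N_\Delta(u)$. While $\post(W)\not\subseteq W$, replace $W$ by $W\cup\post(W)$ and increase $\Delta$ by one. An increase happens only when $\ecc(u)>\Delta$, and after $u$ is processed we have $\Delta\ge\ecc(u)$. So the final value is $D$. Apart from the construction of the $n$ balls, the scan takes $O(n+D)=O(n)$ operations.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
Let $L=\lceil\sqrt{n\log_2 n}\,\rceil\le n$. We show that each of the following steps takes $O(nL+(n^2/L)\log n)$ operations, which proves the claim.

\smallskip\noindent\emph{Step 1: short searches.}
From every vertex $u$, run a forward and a backward search to depth $2L$, and store all levels and balls. If all forward levels $2L$ are empty, we know $D$ and stop. Otherwise $D\ge2L$, and we build the sliced functions
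\[f_u(v)=\min\{d(u,v),2L+1\},\qquad g_u(v)=\min\{d(v,u),2L+1\}.\]
Bit $i$ is constant on intervals of $2^i$ consecutive values. So the $i$-th slice is a union of $O(1+L/2^i)$ differences of balls, where $V$ serves as the ball of radius $2L+1$. The step takes $O(L)$ operations per vertex.

\smallskip\noindent\emph{Step 2: small levels.}
For each $r$ with $L<r\le2L$, add up the indicator functions of the backward levels $r$ of all vertices. At a vertex $u$, the sum $\sigma_r$ equals the size of the \emph{forward} level $r$ of $u$. Adding along a balanced binary tree takes $O(\sum_{i\le\lceil\log_2n\rceil} i\lceil n/2^i\rceil)=O(n)$ operations for each $r$. We then form the sets $\{u\mid\sigma_r(u)\le n/L\}$.

The levels of a vertex $u$ are disjoint, so $u$ lies in at least one of these $L$ sets. With at most $L$ tests we find an index $r_u\in(L,2L]$ such that the forward level $r_u$ of $u$, denoted $Z_u$, has at most $n/L$ vertices. The step takes $O(nL)$ operations.

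\smallskip\noindent\emph{Step 3: vertices on shortest paths.}
Enumerate the $M\le n^2/L$ pairs $(u,z)$ with $z\in Z_u$. For each pair, read the number of $z$ and compute
\[I(u,z)=\{v\mid f_u(v)+g_z(v)=r_u\}.\]
This takes $O(\log n)$ operations per pair. Since $r_u\le2L$, the truncation has no effect, and $I(u,z)$ is the set of vertices on shortest paths from $u$ to $z$. In particular $|I(u,z)|>L$.

\smallskip\noindent\emph{Step 4: hubs.}
We assign to each pair a \emph{hub} $h(u,z)\in I(u,z)$. In each round we choose a vertex $h$ that lies in the sets of the largest number of unassigned pairs, and assign it to all of these pairs. By averaging, a round assigns at least a fraction $L/n$ of the remaining pairs. So there are $O((n/L)\log n)$ hubs.

To implement the rounds, we keep a sliced function that counts, for each vertex, the unassigned pairs whose set contains it. Its maximum gives $h$. We also keep a balanced binary tree whose leaves hold the sets $I(u,z)$ and whose inner nodes hold the union of their children. Both structures are built with $O((M+1)\log n)$ operations. While the root contains $h$, we descend to a leaf that contains $h$ and assign $h$ to its pair. We then subtract the indicator function of the leaf from the counts, empty the leaf, and update its ancestors. We also read $d(u,h)=f_u(h)$. This takes $O(\log n)$ operations per pair.

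\smallskip\noindent\emph{Step 5: large balls.}
Run a full forward search from every hub and store all its balls. This takes $O(n)$ operations per hub. We claim that for all $u$ and all $\Delta\ge2L$,
\begin{equation}\label{eq:ball}
N_\Delta(u)=N_{2L}(u)\ \cup\ \bigcup_{z\in Z_u}N_{\Delta-d(u,h(u,z))}\big(h(u,z)\big).
\end{equation}
The right side is contained in the left side by the triangle inequality. Conversely, let $2L<d(u,v)\le\Delta$. A shortest path from $u$ to $v$ contains a vertex $z\in Z_u$. For $h=h(u,z)$ we have
\[d(u,h)+d(h,v)\le d(u,h)+d(h,z)+d(z,v)=d(u,z)+d(z,v)=d(u,v)\le\Delta,\]
which proves~\eqref{eq:ball}. We now run the scan from $\Delta=2L$. By~\eqref{eq:ball}, all its balls are constructed with $O(n+M)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
Let $L=\lceil\sqrt n\log_2 n\rceil$. Put each vertex into a set $H$ of hubs independently with probability $\min\{1,(3\ln n)/L\}$. The expected size of $H$ is $O(\sqrt n)$. For every ordered pair at distance exactly $L$, fix a shortest path. With probability at least $1-n^2\cdot n^{-3}$, each of these paths contains a hub other than its first vertex. Assume that this holds.

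If $L<d(u,v)<\infty$, then some hub $h$ with $1\le d(u,h)\le L$ lies on a shortest path from $u$ to $v$. By induction, whenever $u$ reaches $v$, there is a shortest path from $u$ to $v$ that hubs divide into segments of length at most $L$.

A search to depth $L$ from a vertex reports all hubs within distance $L$, with their distances, using $O(L+|H|\log n)$ operations. We run such a search from every hub and store the reported numbers in ordinary memory. For any $u$, one more search of this kind then determines $d(u,h)$ for all $h\in H$, by a non-symbolic shortest-path computation.

For each $h\in H\cup\{u\}$ with $d(u,h)\le\Delta$, let $\rho_h=\min\{L,\Delta-d(u,h)\}$. Considering the last segment of a shortest path shows that $N_\Delta(u)=\bigcup_hN_{\rho_h}(h)$. A single search computes this union: start with $W=\emptyset$ and, for $\rho=L,L-1,\dots,0$, set
\[W\gets W\cup\post(W)\cup\{h\mid\rho_h=\rho\}.\]
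The singletons $\{h\}$ are rebuilt from their numbers when they are needed. So each ball costs $O(L+|H|\log n)$ operations, and the scan from $\Delta=0$ costs $O(n^{3/2}\log n)$ in expectation. We stop if $\Delta$ reaches $n$, so this bound also covers the case that the sample fails. Besides the slices of the numbering, only $O(1)$ sets are stored.
\end{proof}

\subsection{Approximate Diameter}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Since $(1-\eps/2)(1+\eps)\ge1$, it suffices to compute $\ecc(v)$ for a vertex $v$ with $\ecc(v)\ge(1-\eps/2)D$. Both algorithms return the largest eccentricity that they compute.

\smallskip\noindent\emph{Strongly connected graphs.}
Pick a vertex $w$, and let $e$ be the larger of the depths of the forward and the backward search from $w$. Then $D/2\le e\le D$. Let $\lambda=\lceil\eps e/4\rceil$. Divide the nonempty backward levels $1,2,\dots$ of $w$ into windows of $\lambda$ consecutive levels, and ignore an incomplete last window. Let $S$ consist of $w$ and a smallest level of each window. Then $|S|\le1+n/\lambda$. Counting the levels by $\pick$ takes $O(n)$ operations in total, and $O(1)$ sets suffice. We compute $\ecc(v)$ for all $v\in S$. As $\lambda\ge\eps D/8$, this takes $O(|S|\cdot D)=O(n/\eps)$ operations.

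Let $d(a,b)=D$. A shortest path from $a$ to $w$ descends by one level per edge, and any $2\lambda-1$ consecutive levels of positive index contain a complete window. So some $v\in S$ satisfies $d(a,v)\le2\lambda-2\le\eps D/2$. Since $v$ reaches $b$, we get $\ecc(v)\ge d(v,b)\ge(1-\eps/2)D$.

\smallskip\noindent\emph{Arbitrary graphs.}
Start with $\Delta=0$ and enumerate the vertices. Select the current vertex $v$ with probability $\min\{1,4/(\eps\Delta)\}$, which is $1$ for $\Delta=0$. If $v$ is selected, set $\Delta\gets\max\{\Delta,\ecc(v)\}$.

A search that raises the estimate from $\Delta$ to $\Delta+\delta$, where $\delta\ge0$, costs $O(1+\Delta+\delta)$. The terms $1+\Delta$ contribute $O(1/\eps)$ per vertex in expectation, and the terms $\delta$ sum to at most $D$. So the expected cost is $O(n/\eps)$.

The first $\lfloor\eps D/2\rfloor+1$ vertices of a shortest path of length $D$ have eccentricity at least $(1-\eps/2)D$. Whatever happened earlier, each of them is selected with probability at least $\min\{1,4/(\eps D)\}$. Hence all of them are missed with probability at most $\exp(-2)<1/3$.
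\end{proof}

\subsection{Exact Diameter of Undirected Graphs}\label{sec:undirected}

We prove Theorem~\ref{thm:undirected}. A connected component $C$ can be found and counted with $O(|C|)$ operations, and the components can be processed one after another. So we assume that $G$ is connected.

\begin{lemma}\label{lem:walk}
After $O(n)$ initial operations we can generate a sequence $s_0,s_1,\dots$ of vertices with $d(s_i,s_{i+1})\le1$ and $\{s_0,\dots,s_{2n-2}\}=V$, using $O(1)$ operations per term and $O(1)$ sets.
\end{lemma}

\begin{proof}
Pick $s_0$, and store the three classes of vertices according to their distance from $s_0$ modulo $3$. We run a depth-first search along the edges that increase this distance. We store the set of visited vertices and the set $R$ of vertices on the current path from $s_0$.

The classes identify the neighbors of the current vertex $v$ on the next level. If one of them is unvisited, we pick it and move there. Otherwise, if $v\neq s_0$, we remove $v$ from $R$ and move to the vertex in $\post(\{v\})\cap R$. This vertex is the parent of $v$, since $R$ now consists of one vertex from each level before that of $v$. The search visits all vertices and returns to $s_0$ after $2n-2$ moves. From then on we stay at $s_0$.
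\end{proof}

\noindent\emph{Overlapping searches.}
Search $i$ starts from $s_i$ at time $4i$ and reaches $v$ at time $\alpha_i(v)=4i+d(s_i,v)$. By the triangle inequality,
\begin{equation}\label{eq:gap}
\alpha_{i+1}(v)\ge\alpha_i(v)+3.
\end{equation}
Let $F_t=\{v\mid\alpha_i(v)=t\text{ for some }i\}$, so that $F_{-1}=\emptyset$ and $F_0=\{s_0\}$.

\begin{lemma}\label{lem:waves}
For all $t\ge0$ we have
$F_{t+1}=\big(\post(F_t)\setminus(F_t\cup F_{t-1})\big)\cup\{s_i\mid4i=t+1\}$.
\end{lemma}

\begin{proof}
Let $\alpha_i(v)=t+1$. Then either $v=s_i$ and $4i=t+1$, or $v$ has a neighbor $u$ with $\alpha_i(u)=t$. Moreover $v\notin F_t\cup F_{t-1}$ by~\eqref{eq:gap}. So $v$ belongs to the right side.

Conversely, $s_i\in F_{4i}$ by definition. If $v$ is adjacent to a vertex $u$ with $\alpha_i(u)=t$, then $\alpha_i(v)\in\{t-1,t,t+1\}$, because $G$ is undirected. If in addition $v\notin F_t\cup F_{t-1}$, then $\alpha_i(v)=t+1$.
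\end{proof}

Define $\omega_t(v)=-3$ for $v\in F_t$ and $\omega_t(v)=1$ otherwise. The eccentricities are the largest prefix sums of these weights.

\begin{lemma}\label{lem:prefix}
For every vertex $v$ we have $\ecc(v)=\max_{0\le t\le9n}\sum_{t'=0}^{t-1}\omega_{t'}(v)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gap}, the searches reach $v$ in order and at distinct times. If exactly $i$ of them arrive before time $t$, then $t\le\alpha_i(v)$, and the sum equals $t-4i\le d(s_i,v)\le\ecc(v)$. For $t=\alpha_i(v)$ the sum equals $d(s_i,v)$. Every vertex is $s_i$ for some $i\le2n-2$, and then $\alpha_i(v)\le9n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
By Lemmas~\ref{lem:walk} and~\ref{lem:waves}, we can generate $\omega_0,\dots,\omega_{9n-1}$ with $O(n)$ operations and $O(1)$ sets. It remains to compute their largest prefix sum at all vertices.

The \emph{summary} of an interval of times is the pair $(\sigma,\mu)$ of sliced functions that give the sum of the weights in the interval and their largest prefix sum, including the empty prefix. If an interval with summary $(\sigma',\mu')$ is appended to one with summary $(\sigma,\mu)$, the new summary is
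\[(\sigma+\sigma',\ \max\{\mu,\sigma+\mu'\}).\]

Let $\beta_j=2^{2^j-1}$, and let $J$ be minimal with $\beta_J>9n$. Then $\beta_j$ divides $\beta_{j+1}$, and $2^J=O(\log n)$. For $j\in[J]$, buffer $j$ holds the summary of an interval of length at most $\beta_j$, in $O(2^j)$ sets. The intervals of buffers $J,J-1,\dots,1$, in this order, partition the times processed so far. Each new weight is appended to buffer $1$. When the interval of buffer $j$ reaches length $\beta_j$, we append it to buffer $j+1$ and empty buffer $j$. At the end we do the same once for $j=1,\dots,J-1$.

Emptying buffer $j$ costs $O(2^j)$ operations and happens at most $9n/\beta_j+1$ times. Since $\sum_j2^j/\beta_j$ converges, the total cost is $O(n)$. The number of stored sets is $O(\sum_{j\le J}2^j)=O(\log n)$. By Lemma~\ref{lem:prefix}, the function $\mu$ in buffer $J$ is finally equal to $\ecc$. We read its maximum, which is $D$, with $O(\log n)$ further operations.
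\end{proof}

\end{document}
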